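\documentclass[reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wr}{\mathcal{W}_{R}}

\begin{document}

\title[Density of Riesz wavelet generators]
{A short proof of the density of the generators of wavelet Riesz bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function $\psi\in L^2(\R^d)$, an expansive matrix $a$ and a lattice $\Gamma$ determine the affine system
$\{|\det a|^{j/2}\psi(a^jx-\gamma): j\in\Z,\ \gamma\in\Gamma\}$.
Cabrelli and Molter showed that the functions for which some such system is a Riesz basis are dense in $L^2(\R^d)$. Their proof builds, by an infinite iteration, a wavelet set adapted to the function being approximated.

We give a proof that needs no such construction. It uses one fixed union of two boxes, and the fact that $tI+N$ is invertible when $N^2=0$ and $t\neq0$.

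The argument also shows that the dilation does not have to vary: the generators of Riesz bases associated to any given expansive matrix are already dense.
\end{abstract}

\keywords{Affine systems, Riesz wavelets, wavelet sets, nilpotent perturbation}
\subjclass[2020]{42C40, 42C15}

\maketitle

\section{Introduction}

For $y\in\R^d$ and an invertible $d\times d$ matrix $a$, write $(T_y\psi)(x)=\psi(x-y)$ and $(D_a\psi)(x)=|\det a|^{1/2}\psi(ax)$. The \emph{affine system} with generator $\psi\in L^2(\R^d)$, dilation $a$ and lattice $\Gamma$ is
\[
(\psi,a,\Gamma)=\{D_{a^j}T_\gamma\psi:\ j\in\Z,\ \gamma\in\Gamma\}.
\]

Prompted by a question of Larson, Cabrelli and Molter \cite{CM07} proved that every function in $L^2(\R^d)$ is a limit of generators of affine Riesz bases, where the expansive matrix and the lattice may change along the sequence. Theirs is the only proof we know of. Given $f$, they take a large dilation and construct iteratively a wavelet set that carries most of $\hat f$. They then estimate what the iteration has removed, verify the two tiling properties, and modify $\hat f$ so that it is bounded below on the set. Wavelet sets for large dilations can also be obtained without iteration, as Merrill \cite{Mer13} did using Stein's theorem on tilings by notched cubes.

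In section~\ref{riesz} we prove this density theorem (Theorem~\ref{main}) without fitting any set to $f$. We go in the opposite direction and place the wavelet set $W$ \emph{far from} the support of an approximant $g$ of $\hat f$. This only requires dilating a fixed set of Shannon type. The generator is then
\[
\hat\psi=g+t\chi_W,\qquad t\neq 0\ \text{small}.
\]
The operator that takes the system of $\chi_W$ to the system of $g$ has square zero, so $\psi$ generates a Riesz basis however small $t$ is. Apart from this, the proof uses only Plancherel's theorem and the completeness of Fourier series.

The argument has two antecedents. Dai and Larson \cite{DL98} describe Riesz wavelets through invertible operators that take one affine system to another, and sums $\psi_1+\lambda\psi_2$ of two wavelets are treated in this way in \cite{Lar06}. For frames, density with both the dilation and the lattice fixed was proved by Bownik \cite{Bow07}, and again by Han and Larson \cite{HL09}. The idea of adding a small multiple of a good generator to the approximant comes from those two papers. What we add is the square-zero mechanism, which produces a basis and not just a frame.

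Section~\ref{other} is not needed for the main theorem. There we show that the dilation can be any prescribed expansive matrix, for instance $2I$ (Theorem~\ref{fixed}). In \cite{CM07} this was obtained for frames only. We also recover the additional feature noted in \cite{CM07}, that with a varying scalar dilation the generators can be supported in frequency on wavelet sets (Theorem~\ref{semi}).

In all these results the lattice depends on the function and on the error. We do not address the density of Riesz generators when the lattice is prescribed as well.

\section{Notation}

Lebesgue measure is denoted by $\mu$. All sets are measurable, and partitions are understood up to null sets. A \emph{lattice} is a set $\Gamma=c\Z^d$ with $c$ invertible, and its dual is $\Gamma^*=(c^t)^{-1}\Z^d$. A \emph{Riesz basis} is the image of an orthonormal basis under a bounded operator with bounded inverse. We write $\Wr(a,\Gamma)$ for the set of $\psi$ such that $(\psi,a,\Gamma)$ is a Riesz basis of $L^2(\R^d)$, and
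\[
\Wr(a)=\bigcup_\Gamma \Wr(a,\Gamma),\qquad \Wr=\bigcup_a\Wr(a).
\]

The matrix $a$ is always \emph{expansive}, that is, its eigenvalues have modulus greater than one, and $b=a^t$. Thus $\|b^{-n}\|\to0$ as $n\to+\infty$, which has two immediate consequences.
\begin{enumerate}
\item[(A)] If $K$ and $K'$ are compact subsets of $\R^d\setminus\{0\}$, then $b^jK$ meets $K'$ for only finitely many $j\in\Z$.
\item[(B)] If $P$ is a bounded neighborhood of $0$ with $P\subset bP$, then the sets $b^j(bP\setminus P)$, $j\in\Z$, partition $\R^d$.
\end{enumerate}

We use $\hat f(\omega)=\int f(x)e^{-2\pi i x\cdot\omega}\,dx$. If $\hat\psi=h$, the Fourier transform of $D_{a^j}T_\gamma\psi$ is
\[
h_{j,\gamma}(\omega)=|\det b|^{-j/2}\,e^{-2\pi i\gamma\cdot b^{-j}\omega}\,h(b^{-j}\omega).
\]

A set $W$ is a \emph{wavelet set} for $(a,\Gamma)$ if both $\{W+v\}_{v\in\Gamma^*}$ and $\{b^jW\}_{j\in\Z}$ partition $\R^d$. By the first condition, the exponentials $e^{-2\pi i\gamma\cdot\omega}$, $\gamma\in\Gamma$, form an orthogonal basis of $L^2(W)$. By the second, the functions $(\chi_W)_{j,\gamma}$ then form an orthogonal basis of $L^2(\R^d)$, all with the same norm. Since $(a^{-n}\Gamma)^*=b^n\Gamma^*$, the set $b^nW$ is in that case a wavelet set for $(a,a^{-n}\Gamma)$.

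\section{Density of the set of Riesz basis generators}\label{riesz}

We begin with a condition under which a function of arbitrary size can be added to $\chi_W$ without destroying the basis property.

\begin{lemma}\label{nil}
Let $W$ be a wavelet set for $(a,\Gamma)$. Let $g$ be a bounded measurable function vanishing outside a compact set $K\subset\R^d\setminus\{0\}$, and put $E=\bigcup_{j\in\Z}b^jK$. Suppose that
\begin{equation}\label{hyp}
K+v\subset W\setminus E\qquad\text{for some } v\in\Gamma^*.
\end{equation}
Then for every $t\ne0$ the function $\psi$ with $\hat\psi=g+t\chi_W$ belongs to $\Wr(a,\Gamma)$.
\end{lemma}

\begin{proof}
For $F\in L^2(\R^d)$ define
\begin{equation}\label{N}
NF(\omega)=\sum_{j\in\Z}g(b^{-j}\omega)\,F(\omega+b^jv).
\end{equation}
The $j$-th term vanishes outside $b^jK$. So at each point at most $M$ terms are nonzero, where $M=\#\{j:K\cap b^jK\neq\emptyset\}$ is finite by (A). The $j$-th term involves only the values of $F$ on $b^j(K+v)$, and this set lies in $b^jW\setminus E$, by \eqref{hyp} and because $bE=E$. The Cauchy--Schwarz inequality therefore gives
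\[
\|NF\|_2^2\le M\|g\|_\infty^2\sum_{j\in\Z}\int_{b^j(K+v)}|F|^2
\le M\|g\|_\infty^2\int_{\R^d\setminus E}|F|^2 .
\]
Thus $N$ is bounded, and it annihilates every function that vanishes outside $E$. Since $NF$ is such a function, $N^2=0$. Hence $tI+N$ has the bounded inverse $t^{-2}(tI-N)$.

Now take $F=(\chi_W)_{j,\gamma}$. It vanishes outside $b^jW$, so only the $j$-th term of \eqref{N} remains. As $\gamma\cdot v\in\Z$ and $K+v\subset W$,
\[
NF(\omega)=g(b^{-j}\omega)\,|\det b|^{-j/2}e^{-2\pi i\gamma\cdot(b^{-j}\omega+v)}\chi_W(b^{-j}\omega+v)=g_{j,\gamma}(\omega).
\]
So $tI+N$ maps the orthogonal basis $\{(\chi_W)_{j,\gamma}\}$, whose elements have equal norms, to $\{(g+t\chi_W)_{j,\gamma}\}$. Plancherel's theorem finishes the proof.
\end{proof}

The next statement is the density theorem of \cite{CM07}.

\begin{theorem}\label{main}
For every $f\in L^2(\R^d)$ and every $\varepsilon>0$ there are $\psi\in L^2(\R^d)$, an expansive matrix $a$ and a lattice $\Gamma$ with the following properties:
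\begin{itemize}
\item $\|f-\psi\|_2<\varepsilon$;
\item $(\psi,a,\Gamma)$ is a Riesz basis of $L^2(\R^d)$.
\end{itemize}
In other words, $\Wr$ is dense in $L^2(\R^d)$.
\end{theorem}

To meet condition \eqref{hyp}, all we need is one wavelet set with a point of the dual lattice in its interior. On the line we use an off-center Shannon set (see \cite[Example~4.5]{DL98}), and we carry it to $\R^d$ by the standard device of a matrix whose $d$-th power is $2I$.

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
\emph{Step 1.} Let $b(\omega_1,\dots,\omega_d)=(2\omega_d,\omega_1,\dots,\omega_{d-1})$. Then $b^d=2I$, so $a=b^t$ is expansive. With $P=[-\frac13,\frac23)^d$, put
\[
W=bP\setminus P=\Big(\big[-\tfrac23,-\tfrac13\big)\cup\big[\tfrac23,\tfrac43\big)\Big)\times\big[-\tfrac13,\tfrac23\big)^{d-1},
\qquad v=(1,0,\dots,0).
\]
Translating the left box by $v$ turns $W$ into a unit cube. Together with (B), this shows that $W$ is a wavelet set for $(a,\Z^d)$. The point $v\in\Z^d\setminus\{0\}$ is interior to $W$.

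\smallskip
\emph{Step 2.} The set $Z=\{0\}\cup\{b^jv:j\in\Z\}$ is countable, and it is closed by (A). So there is a continuous function $g$, with compact support $K$ disjoint from $Z$, such that $\|\hat f-g\|_2<\varepsilon$. Let $E=\bigcup_jb^jK$.

None of the compact sets $b^jK$ contains $v$, and by (A) only finitely many of them meet a small closed ball around $v$. Hence $W\setminus E$ is a neighborhood of $v$, and it contains $b^{-n}K+v$ for some large $n$. Applying $b^n$ we get
\[
K+b^nv\subset b^nW\setminus E .
\]
This is \eqref{hyp} for the wavelet set $b^nW$ and the lattice $\Gamma=a^{-n}\Z^d$. By Lemma~\ref{nil}, the function $\psi$ with $\hat\psi=g+t\chi_{b^nW}$ is in $\Wr(a,\Gamma)$ for every $t\neq0$, and $\|f-\psi\|_2<\varepsilon$ once $t$ is small.
\end{proof}

\begin{remark}
The matrix $a$ depends neither on $f$ nor on $\varepsilon$. For $d=1$ it is the usual dilation by $2$.
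\end{remark}

\section{Arbitrary dilations and orthogonal scales}\label{other}

Step 2 is valid for any expansive matrix, provided $(a,\Z^d)$ has a wavelet set with a nonzero integer point in its interior. The following lemma supplies such sets. Its proof is the Cantor--Schr\"oder--Bernstein argument, whose use for wavelet sets is well known \cite{DLS97, Ion06, IW06}. We write it out so that nothing has to be quoted.

\begin{lemma}\label{csb}
Let $S\subset Q$ be bounded sets such that $\{Q+v\}_{v\in\Gamma^*}$ and $\{b^jS\}_{j\in\Z}$ partition $\R^d$, and assume that $S$ has nonempty interior. For every $\eta>0$ there are $v\in\Gamma^*$ and a wavelet set $W$ for $(a,\Gamma)$ such that
\[
(Q\setminus S)+v\subset W\qquad\text{and}\qquad\mu(S\setminus W)<\eta .
\]
\end{lemma}

\begin{proof}
The sets $b^{-m}(Q+v)$, $v\in\Gamma^*$, partition $\R^d$, and their common diameter tends to $0$ as $m\to+\infty$. For large $m$ one of them therefore lies in $S$ and has measure less than $\eta$. Fix such $m$ and $v$, and put
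\[
\varphi(\omega)=b^{-m}(\omega+v),\qquad H=\bigcup_{n\ge0}\varphi^n(Q\setminus S).
\]
Since $\varphi(Q)\subset S\subset Q$, we have $H\subset Q$ and $\varphi(H)\subset S$. Also $H=(Q\setminus S)\cup\varphi(H)$, so $Q\setminus H=S\setminus\varphi(H)$. Define
\[
W=(Q\setminus H)\cup(H+v)=\big(S\setminus\varphi(H)\big)\cup b^m\varphi(H).
\]
The first expression is $Q$ with a part translated by $v$, and the second is $S$ with a part dilated by $b^m$. Hence $W$ is a wavelet set. It contains $(Q\setminus S)+v$, and $S\setminus W\subset\varphi(Q)$.
\end{proof}

\begin{theorem}\label{fixed}
If $a$ is any expansive matrix, then $\Wr(a)$ is dense in $L^2(\R^d)$.
\end{theorem}

\begin{proof}
Let $Q=[-\frac12,\frac12)^d$. As $b^{-1}$ has spectral radius less than one, it is a strict contraction for some norm on $\R^d$. Let $P$ be a ball for that norm, centered at $0$ and contained in $Q$. The set $S=P\setminus b^{-1}P$ has nonempty interior, so by (B) Lemma~\ref{csb} applies with $\Gamma=\Z^d$. Since $Q\setminus S$ is a neighborhood of $0$, the resulting point $v\in\Z^d$ is interior to the wavelet set $W$. Moreover $v\neq0$, because $\mu(W\cap bW)=0$. Now apply Step 2 of the proof of Theorem~\ref{main}.
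\end{proof}

In the bases obtained so far, different scales need not be orthogonal. To make them so, one lets the dilation grow and follows the strategy of \cite{CM07}, which Lemma~\ref{csb} reduces to a few lines.

\begin{theorem}\label{semi}
In Theorem~\ref{main} one can require that $a$ be a multiple of the identity and that $\{\hat\psi\neq0\}$ be a wavelet set for $(a,\Gamma)$. Elements of $(\psi,a,\Gamma)$ at different scales are then orthogonal.
\end{theorem}

\begin{proof}
For $R>1$ let $a=R^2I$, $\Gamma=(2R)^{-1}\Z^d$, $Q=[-R,R)^d$ and $S=Q\setminus R^{-2}Q$. Fix $R$ so large that $\|\hat f-\hat f\chi_S\|_2<\varepsilon$. With $\eta$ small, Lemma~\ref{csb} gives a wavelet set $W$ such that $\|\hat f-\hat f\chi_W\|_2<\varepsilon$.

Let $h$ be equal to $\hat f$ at the points of $W$ where $1/n\le|\hat f|\le n$, to $1/n$ on the rest of $W$, and to $0$ outside $W$. By dominated convergence, $\|\hat f-h\|_2<\varepsilon$ for large $n$. The function $\sum_jh(b^{-j}\omega)$ has modulus between $1/n$ and $n$ almost everywhere, and multiplication by it takes $(\chi_W)_{j,\gamma}$ to $h_{j,\gamma}$. So the function $\psi$ with $\hat\psi=h$ is in $\Wr(a,\Gamma)$. Different scales are orthogonal because $h_{j,\gamma}$ vanishes outside $b^jW$.
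\end{proof}

\end{document}
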